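\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\Ann}{\mathcal A}

\begin{document}

\title[Curvature, similarity and the question of Halmos]{Curvature, similarity and the question of Halmos in the Cowen-Douglas class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cowen and Douglas asked how the similarity class of a polynomially bounded operator can be read off from its bundle of eigenvectors. We answer this question for operators in $B_n(\D)$ of bounded curvature, in every rank. The bundle, up to bounded isomorphism, determines the similarity class if and only if the operator is similar to the backward shift. For any other operator there is a continuum of mutually non-similar ones whose metrics and curvatures are uniformly as close to its own as we please. They may be taken to be contractions if the given operator is one. Equally close to it, there is a polynomially bounded operator that is not similar to any contraction. Both phenomena also occur among the operators with a flag structure.
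\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces in this paper are complex and separable, and $\D$ is the open unit disc. We are concerned with the following operators, which go back to Cowen and Douglas \cite{cd}.

\begin{defn}
A bounded operator $T$ belongs to $B_n(\D)$ if $T-w$ is onto and has an $n$-dimensional kernel for every $w\in\D$, and these kernels together span a dense subspace.
\end{defn}

The spaces $\ker(T-w)$ are the fibres of a Hermitian holomorphic vector bundle $E_T$. Its curvature is the endomorphism $\KK_T=-\bar\partial(h^{-1}\partial h)$, where $h$ is the Gram matrix of a holomorphic frame. The basic example is the backward shift $S_n^*$ on the Hardy space $H^2(\C^n)$, whose curvature is $-(1-|w|^2)^{-2}I$. By \cite{cd}, the bundle $E_T$ is a complete unitary invariant of $T$. For operators with a flag structure, Ji, Jiang, Keshari and Misra \cite{jjkm} extract from it a short list of scalar invariants, and they announce similarity invariants as the next step.

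The similarity problem is already raised in \cite{cd}. It is posed there for \emph{polynomially bounded} operators, those satisfying $\|p(T)\|\le\kappa\|p\|_\infty$ for some $\kappa$ and all polynomials $p$. Cowen and Douglas conjectured that two such operators in $B_1(\D)$ are similar exactly when the ratio of their curvatures tends to $1$ at the boundary. Clark and Misra \cite{cm1,cm2} disproved this, which left open what the bundle does say about similarity. A similarity between two operators induces a bounded isomorphism of their bundles, so the following notions are the relevant ones.

\begin{defn}\label{close}
Let $T,\tilde T$ be in $B_n(\D)$. The bundles $E_T$ and $E_{\tilde T}$ are \emph{boundedly equivalent} if there are a holomorphic bundle isomorphism $\Theta:E_T\to E_{\tilde T}$ and a constant $C$ with $C^{-1}\|v\|\le\|\Theta v\|\le C\|v\|$ for all $v\in E_T$. The operator $\tilde T$ is \emph{$\varepsilon$-close} to $T$ if this holds with $C=1+\varepsilon$ and, in addition,
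\[
(1-|w|^2)^2\,\big\|\Theta^{-1}\KK_{\tilde T}(w)\Theta-\KK_T(w)\big\|\le\varepsilon,\qquad w\in\D .
\]
The operator $T$ has \emph{bounded curvature} if $(1-|w|^2)^2\|\KK_T(w)\|$ is bounded on $\D$.
\end{defn}

Every homogeneous operator in $B_n(\D)$, for instance, has bounded curvature. The main positive result on the similarity problem is due to M.~Uchiyama \cite{um} and to Kwon and Treil \cite{kt}. It says that a contraction $T\in B_n(\D)$ is similar to $S_n^*$ if and only if $E_T$ is boundedly equivalent to $E_{S_n^*}$, and \cite{kt} expresses this condition in terms of the curvature. Douglas, Kwon and Treil \cite{dkt} obtained the analogue for weighted Bergman shifts, but only among hypercontractions. An example in \cite{jkx} shows that this restriction cannot simply be removed. Gamal' showed that Uchiyama's criterion fails for power bounded operators, and asked whether it holds for polynomially bounded ones \cite{g2}. We first show that it does.

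\begin{thm}\label{A}
A polynomially bounded operator $T\in B_n(\D)$ is similar to $S_n^*$ if and only if $E_T$ is boundedly equivalent to $E_{S_n^*}$.
\end{thm}

A second problem is tied to the first. Halmos asked whether every polynomially bounded operator is similar to a contraction, and Pisier \cite{pi} found a counterexample. Gamal' \cite{g1} derived cyclic counterexamples from it, some of them quasisimilar to isometries. On the other hand, Jiang, Ji and Misra \cite{jjm} proved that the answer is affirmative for the quasi-homogeneous operators in the Cowen-Douglas class. One may therefore ask which bundles force an affirmative answer.

Our main theorem shows that, for both problems, the backward shift is the only positive case.

\begin{thm}\label{B}
Let $T\in B_n(\D)$ be polynomially bounded and of bounded curvature. Suppose that $T$ is not similar to $S_n^*$, and let $\varepsilon>0$. Among the polynomially bounded operators in $B_n(\D)$ that are $\varepsilon$-close to $T$, there are
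\begin{enumerate}
\item[(a)] an operator that is not similar to any contraction;
\item[(b)] operators $T^{(t)}$, $t\in\mathbb R$, that are similar neither to each other nor to $T$.
\end{enumerate}
If $T$ is a contraction, then the operators $T^{(t)}$ can be chosen to be contractions.
\end{thm}

The two theorems together give the following dichotomy.

\begin{cor}
For a polynomially bounded $T\in B_n(\D)$ of bounded curvature, the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is similar to $S_n^*$.
\item[(ii)] Every polynomially bounded operator in $B_n(\D)$ whose bundle is boundedly equivalent to $E_T$ is similar to $T$.
\item[(iii)] Every such operator is similar to a contraction.
\end{enumerate}
If $T$ is a contraction, it is enough to test {\rm(ii)} on contractions.
\end{cor}

We do not treat operators of unbounded curvature in Theorem \ref{B}. The hypothesis enters through Lemma \ref{frames}.

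Theorem \ref{A} is proved in Section 2, from a theorem of Bourgain and a corona theorem of A.~Uchiyama. In Section 3 we show that every other bundle of bounded curvature has interpolating sets which are far from satisfying Carleson's condition. These are weighted Fekete sets, and the interpolating sections are modelled on a formula of Jones \cite{jo}. In Section 4 we interpolate random signs on these sets, and use the resulting sections to insert new pieces into the operator with almost no change in the metric. For (a), the pieces are Pisier's matrices, made cyclic as in \cite{g1}. Section 5 contains the application to flags.

\section{Polynomially bounded operators in $B_n(\D)$}

\subsection{\large\sf Models}
Set $b_w(z)=(w-z)/(1-\bar wz)$, and let $\rho(z,w)=|b_w(z)|$ be the pseudo-hyperbolic metric, with discs $D(w,t)$. We also write
\[
\sigma(z,w)=1-\rho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2},\qquad \hat h(z)=(1-|z|^2)^{1/2}h(z),
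\]
where $h$ is a scalar function.

\begin{defn}
A \emph{model space} is a Hilbert space $\HH$ of holomorphic functions $\D\to\C^n$ such that every point evaluation is bounded and onto, $z\HH\subseteq\HH$, and $f/(z-w)\in\HH$ whenever $f\in\HH$ and $f(w)=0$.
\end{defn}

Let $M$ be multiplication by $z$ on a model space. Then $M^*$ is in $B_n(\D)$, and every operator in $B_n(\D)$ is unitarily equivalent to one of this form \cite{cd,cs}. The operators $M-w$ are bounded below, locally uniformly in $w\in\D$. If $K$ is the reproducing kernel, the columns of $K(\cdot,w)$ form a frame for $\ker(M^*-\bar w)$, with Gram matrix $K(w,w)$. We define the \emph{fibre norms} on $\C^n$ by
\begin{equation}\label{fibre}
(1-|z|^2)\,|\xi|_z^2=\langle K(z,z)^{-1}\xi,\xi\rangle=\min\{\|f\|^2: f(z)=\xi\}.
\end{equation}
For $H^2(\C^n)$ they are the Euclidean norm. A change of frame replaces $\HH$ by $F\HH$, where $F:\D\to GL_n(\C)$ is holomorphic. Hence two bundles are boundedly equivalent, with constant $C$, exactly when the models can be chosen so that their fibre norms differ by at most the factor $C$.

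A bounded operator intertwining the multiplication operators of two model spaces preserves divisibility by $z-w$. It is therefore multiplication by a holomorphic matrix function. By \eqref{fibre}, this function is uniformly bounded with respect to the fibre norms.

From now on $T=M^*$ is polynomially bounded, with constant $\kappa$. A bounded sequence in $\HH$ that converges pointwise also converges weakly. So every $\psi\in H^\infty$ is a multiplier of $\HH$, of norm at most $\kappa\|\psi\|_\infty$.

\subsection{\large\sf Multipliers from the Hardy space}
Let $\JJ$ be the set of $g\in\HH$ for which $k\mapsto gk$ is a bounded map from $H^2$ to $\HH$, and let $\|g\|_\JJ$ be the norm of this map. Clearly $\|\psi g\|_\JJ\le\|\psi\|_\infty\|g\|_\JJ$ for $\psi\in H^\infty$. If $g\in\JJ$ vanishes at $w$, then $g/(z-w)\in\JJ$. Testing on normalized Szeg\H o kernels gives
\begin{equation}\label{sup}
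|g(z)|_z\le\|g\|_\JJ,\qquad z\in\D .
\end{equation}

Bourgain \cite{bo} proved that every bounded operator $u$ from the disc algebra to a Hilbert space is $2$-summing. Thus there is a probability measure $\mu$ on the circle with
\begin{equation}\label{bourgain}
\|u(p)\|\le C\|u\|\,\|p\|_{L^2(\mu)}
\end{equation}
for all $p$, where $C$ is absolute. The following consequences are familiar in the theory of polynomially bounded operators (cf. \cite{bo2,bp}).

\begin{lem}\label{fact}
There is a constant $C_0$ with the following properties.
\begin{enumerate}
\item[(i)] Each $f\in\HH$ can be written as $Fg$, where $F$ is outer, $\|F\|_{H^2}\le1$ and $\|g\|_\JJ\le C_0\|f\|$.
\item[(ii)] For $w\in\D$ and $\xi\in\C^n$, there is $g\in\JJ$ with $g(w)=\xi$ and $\|g\|_\JJ\le C_0|\xi|_w$.
\item[(iii)] For finitely many $\alpha_j\in H^\infty$ and $f_j\in\HH$,
\[
\Big\|\sum\alpha_jf_j\Big\|^2\le C_0^2\,\Big(\sup_{\D}\sum|\alpha_j|^2\Big)\sum\|f_j\|^2 .
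\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply \eqref{bourgain} to $u(p)=pf$. After averaging $\mu$ with normalized arc length $\mu_0$, we may assume that $\mu=|F|^2\mu_0+\mu_s$, with $F$ outer and $\mu_s$ singular. Let $k\in H^2$. By the Szeg\H o--Kolmogorov theorem, there are polynomials $p_j$ such that $p_jF\to k$ in $H^2$ and $p_j\to0$ in $L^2(\mu_s)$. Then $p_jf\to kf/F$ pointwise, and $\limsup\|p_jf\|\le C_0\|f\|\|k\|$. So $g=f/F$ works.

(ii) Factor the minimizer in \eqref{fibre} as $Fg$, and take $F(w)g$.

(iii) For $y\in\HH$, apply \eqref{bourgain} to $\alpha\mapsto\alpha(M)^*y$, regarded as a linear map into the conjugate Hilbert space. We get
\[
\sum\|\alpha_j(M)^*y\|^2\le C_0^2\|y\|^2\sup\sum|\alpha_j|^2
\]
for $\alpha_j$ in the disc algebra. The Cauchy--Schwarz inequality gives (iii) for such $\alpha_j$. For the general case, use $\alpha_j(rz)$ and let $r\to1$.
\end{proof}

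\subsection{\large\sf Rigidity of the backward shift}
We use the following corona theorem of A.~Uchiyama \cite{ua}; it is also the case $E=c_0$ of the main theorem of \cite{ru}. \emph{Let $(f_j)$ be a bounded sequence in $H^\infty$ tending to $0$ locally uniformly, with $\inf_z\sup_j|f_j(z)|>0$. Then there are $h_j\in H^\infty$ such that $\sum f_jh_j=1$ and $\sup_z\sum|h_j(z)|<\infty$.}

\begin{proof}[Proof of Theorem \ref{A}]
Necessity is clear. For the converse, we may assume that the fibre norms are uniformly equivalent to the Euclidean norm, and we show that $\HH=H^2(\C^n)$. The closed graph theorem then gives the similarity. By \eqref{sup} and Lemma \ref{fact}(i), we have $\HH\subseteq H^2(\C^n)$.

For $w\in\D$, Lemma \ref{fact}(ii) gives a matrix function $G_w$ with $G_w(w)=I$ whose columns are bounded in $\JJ$, uniformly in $w$. By \eqref{sup}, its entries are uniformly bounded in $H^\infty$. Put
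\[
d_w(z)=\frac{1-|w|^2}{1-\bar wz}\det G_w(z),
\]
so that $d_w(w)=1$ and $\|d_w\|_\infty\le C$. Fix $\xi\in\C^n$. The identity $(\det G_w)\xi=G_w\operatorname{adj}(G_w)\xi$ shows that $\sup_w\|d_w\xi\|_\JJ<\infty$.

By the Schwarz lemma, there is $t>0$ such that $|d_w|\ge1/2$ on $D(w,t)$ for all $w$. Choose $w_j$ with $|w_j|\to1$ so that the discs $D(w_j,t)$ cover $\D$. The corona theorem applies to $f_j=d_{w_j}$ and provides functions $h_j$. Factor $h_j=\alpha_j\beta_j$ in $H^\infty$, with $|\alpha_j|=|\beta_j|=|h_j|^{1/2}$ almost everywhere on the circle. For $k\in H^2$, Lemma \ref{fact}(iii) gives
\[
\Big\|\sum_{j\le p}h_jf_jk\xi\Big\|^2\le C\sum_{j\le p}\|(f_j\xi)\beta_jk\|^2\le C'\sum_j\|\beta_jk\|_{H^2}^2\le C''\|k\|_{H^2}^2 .
\]
The sums on the left converge pointwise to $k\xi$. Hence $k\xi\in\HH$.
\end{proof}

For every other operator, the maximum principle fails for the fibre norms.

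\begin{lem}\label{peak}
Suppose $T$ is not similar to $S_n^*$. For every $A>0$ there is $s\in\JJ$ with
\[
\limsup_{|z|\to1}|s(z)|_z<1,\qquad \sup_{z\in\D}|s(z)|_z>A.
\]
\end{lem}

\begin{proof}
We claim that there is no constant $C$ such that
\begin{equation}\label{asym}
(1-|w|^2)^{1/2}|f(w)|_w\le C\|z^mf\|\qquad(f\in\HH,\ w\in\D,\ m\ge0).
\end{equation}
Suppose there is one. Define $\|f\|_0^2$ as a Banach limit of $\|z^mf\|^2$. This is a Hilbertian norm with $\|f\|_0\le\kappa\|f\|$, and $M$ extends to an isometry $V$ of the completion $\HH_0$. By \eqref{asym}, the point evaluations extend to $\HH_0$. They annihilate the unitary part of $V$, because the corresponding holomorphic functions vanish to infinite order at $0$.

The shift part of $V$ is $H^2(\mathcal W)$, where $\mathcal W=\ker V^*$. Since $\HH$ is dense in $\HH_0$ and $z\HH$ has codimension $n$ in $\HH$, we have $\dim\mathcal W\le n$. On $H^2(\mathcal W)$, evaluation at $w$ has the form $h\mapsto F(w)h(w)$ with $F$ holomorphic. Evaluation is onto, so $F(w)$ is invertible. The least norm of an element of $\HH_0$ with value $\xi$ at $w$ is then $(1-|w|^2)^{1/2}|F(w)^{-1}\xi|$. It follows that
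\[
C^{-1}|\xi|_w\le|F(w)^{-1}\xi|\le\kappa|\xi|_w .
\]
By Theorem \ref{A}, $T$ is similar to $S_n^*$. This contradiction proves the claim.

We can therefore find $f$, $w$ and $m$ with $\|z^mf\|=1$ and $(1-|w|^2)^{1/2}|f(w)|_w>2C_0A$. Write $z^mf=Fg$ as in Lemma \ref{fact}(i). As $F$ has no zeros, $s=g/(2C_0z^m)$ belongs to $\JJ$. By \eqref{sup}, $|s(z)|_z\le 1/(2|z|^m)$. Finally, $f=2C_0Fs$ and $|\hat F(w)|\le1$, so $|s(w)|_w>A$.
\end{proof}

\section{Bundles of bounded curvature}

In this section and the next, $T$ satisfies the hypotheses of Theorem \ref{B}.

\subsection{\large\sf Local frames}

\begin{lem}\label{frames}
There are $\delta_0\in(0,1/2)$ and $C_1\ge1$ such that, for each $w\in\D$, some holomorphic matrix function $G$ satisfies
\[
C_1^{-1}|\xi|\le|G(z)\xi|_z\le C_1|\xi|,\qquad z\in D(w,\delta_0),\ \xi\in\C^n .
\]
\end{lem}

\begin{proof}
By Lemma \ref{fact}(ii), we can choose $G$ with columns of $\JJ$-norm at most $C_0$ that are orthonormal at $w$. The upper bound follows from \eqref{sup}. The Gram determinant of the columns, in the fibre norm, equals $|\det G|^2e^{-u}$, where
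\[
u(z)=\log\det\big((1-|z|^2)K(z,z)\big).
\]
It is bounded above, and it equals $1$ at $w$.

Since the curvature is bounded, $|\partial\bar\partial u|\le C(1-|z|^2)^{-2}$. Subtracting a Green potential, we can write $u=\operatorname{Re}h+O(1)$ on $D(w,1/2)$, with $h$ holomorphic and the error bounded independently of $w$. The holomorphic function $(\det G)^2e^{-h}$ is thus uniformly bounded on $D(w,1/2)$, and its modulus at $w$ is uniformly bounded below. By the Schwarz lemma, its modulus is bounded below on some disc $D(w,\delta_0)$ of fixed radius. The Gram determinant is then bounded below on this disc, which gives the lower bound.
\end{proof}

Put $C_2=C_1^2\delta_0^{-2}$. If $f:\D\to\C^n$ is holomorphic and vanishes to order at least two at $\lambda$, then
\begin{equation}\label{schwarz}
\sup_z\big|f(z)/b_\lambda(z)^2\big|_z\le C_2\sup_z|f(z)|_z .
\end{equation}
This is obvious outside $D(\lambda,\delta_0)$. Inside, apply the maximum principle to $G^{-1}f/b_\lambda^2$.

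The second consequence of Lemma \ref{frames} is that closeness of the metrics implies closeness of the curvatures.

\begin{lem}\label{curv}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $w\in\D$, and suppose the fibre norms of a second model space differ from those of $\HH$ by at most the factor $1+\eta$ on $D(w,\delta_0)$. Then the two curvatures at the corresponding point differ in norm by at most $\varepsilon(1-|w|^2)^{-2}$.
\end{lem}

\begin{proof}
Let $\tilde K$ be the second kernel. For $|z|,|\zeta|<\delta_0$, put
\[
K_w(z,\zeta)=(1-|w|^2)\,G(b_w(z))^{-1}K(b_w(z),b_w(\zeta))\,G(b_w(\zeta))^{*-1},
\]
and define $\tilde K_w$ in the same way. On the diagonal, these kernels and their inverses are bounded independently of $w$, and $\tilde K_w-K_w=O(\eta)$. By the Cauchy--Schwarz inequality, the kernels are bounded off the diagonal as well. They are holomorphic in $z$ and $\bar\zeta$, and such a function vanishes if it vanishes on the diagonal. By Montel's theorem, each derivative of $\tilde K_w-K_w$ at the origin therefore tends to $0$ as $\eta\to0$, uniformly in $w$ and $\tilde K$. The curvature depends only on the $2$-jet of the metric, and it is multiplied by $(1-|w|^2)^2$ under the change of variable $b_w$. The lemma follows.
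\end{proof}

\subsection{\large\sf Interpolating sets}
For a finite set $Z\subset\D$, put
\[
U_Z(z)=\sum_{\lambda\in Z}\sigma(z,\lambda),\qquad N(Z)=\max_{z\in\D}U_Z(z).
\]
Thus $N(Z)$ is the Carleson constant of $Z$, and $U_Z(0)=\sum(1-|\lambda|^2)$. Call $Z$ \emph{$\delta$-separated} if its points are at mutual distance $\rho\ge\delta$. In that case, for every $z\in\D$,
\begin{equation}\label{sums}
\sum_{\lambda\in Z}\sigma(z,\lambda)^2\le C_\delta,\qquad
\sum_{\lambda\in Z,\ |\lambda|\ge|z|}\frac{(1-|\lambda|^2)^2}{|1-\bar\lambda z|^2}\le C_\delta .
\end{equation}
Indeed, the discs $D(\lambda,\delta/2)$ are disjoint and have areas comparable to $(1-|\lambda|^2)^2$. This gives the first bound at $z=0$, and hence everywhere by M\"obius invariance. The second sum is dominated by the area integral of $|1-\bar\zeta z|^{-2}$ over an annulus $1-|\zeta|\le C(1-|z|)$, and this integral is bounded.

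\begin{prop}\label{interp}
There are constants $\delta\in(0,1/2)$ and $C_3$ with the following property. For any $N>0$ and $\tau<1$, there is a finite $\delta$-separated set $Z\subset\{|z|>\tau\}$ with $U_Z(0)\le1$ and $N(Z)\ge N$, and there are $p_\lambda\in\JJ$, $\lambda\in Z$, such that
\begin{equation}\label{lagrange}
|p_\lambda(\lambda)|_\lambda=1,\qquad p_\lambda(\mu)=0\quad(\mu\in Z\setminus\{\lambda\}),\qquad \sup_z\sum_{\lambda\in Z}|p_\lambda(z)|_z\le C_3 .
\end{equation}
\end{prop}

\begin{proof}
{\sf Step 1: A Fekete set.} Take $s$ from Lemma \ref{peak}, with $A>1$ large. For a finite set $Z$, put
\[
W(Z)=\prod_{\lambda\in Z}|s(\lambda)|_\lambda\prod_{\{\lambda,\mu\}\subseteq Z}\rho(\lambda,\mu)^2,\qquad W(\emptyset)=1,
\]
where the second product is over pairs of distinct points. Outside some compact set we have $|s(z)|_z<1$, so deleting points there does not decrease $W$. On the compact set, $\rho\le q<1$, so a set of $p$ points has $W\le\|s\|_\JJ^p\,q^{p(p-1)}$, which tends to $0$. Hence $W$ attains its maximum over all finite sets, at a non-empty set $Z$.

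Let $B=\prod_{\lambda\in Z}b_\lambda$ and $B_\lambda=B/b_\lambda$. Neither adding nor deleting a point increases $W$, so
\begin{equation}\label{fekete}
|(sB^2)(z)|_z\le1\quad(z\in\D),\qquad |(sB_\lambda^2)(\lambda)|_\lambda\ge1\quad(\lambda\in Z).
\end{equation}
By \eqref{schwarz},
\begin{equation}\label{fekete2}
|(sB_\lambda^2)(z)|_z\le C_2,\qquad z\in\D,\ \lambda\in Z.
\end{equation}
Apply \eqref{schwarz} once more, at another point $\mu\in Z$, and evaluate at $\lambda$. This gives $1\le C_2^2\rho(\lambda,\mu)^2$. So $Z$ is $\delta$-separated, with $\delta=1/C_2$.

Given $z\in\D$, let $\lambda$ be a point of $Z$ nearest to it. All other points of $Z$ are at distance at least $\delta/2$ from $z$, so $-\log|B_\lambda(z)|^2\le CU_Z(z)$. Now \eqref{fekete2} yields $A\le C_2e^{CN(Z)}$. Thus $N(Z)$ is as large as we wish.

\smallskip
{\sf Step 2: The sections.} List $Z$ as $\lambda_1,\lambda_2,\dots$ in order of non-decreasing modulus, and put
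\[
c_i(z)=\frac{(1-|\lambda_i|^2)^2}{|1-\bar\lambda_iz|^2}\le4,\qquad
\theta_i(z)=\exp\Big(-\frac{1-|\lambda_i|^2}{2}\cdot\frac{1+\bar\lambda_iz}{1-\bar\lambda_iz}\Big).
\]
Then $\log|\theta_i(z)|^2=-\sigma(z,\lambda_i)-|z|^2c_i(z)$. Since $|b_{\lambda_i}|^2=1-\sigma(\cdot,\lambda_i)$, it follows that
\begin{equation}\label{ratio}
0\le\log\Big|\frac{\theta_i(z)}{b_{\lambda_i}(z)}\Big|^2+|z|^2c_i(z)\le C\sigma(z,\lambda_i)^2\qquad\text{if }\rho(z,\lambda_i)\ge\delta/2 .
\end{equation}
Define
\[
q_j=sB_{\lambda_j}^2\Big(\frac{1-|\lambda_j|^2}{1-\bar\lambda_jz}\Big)^2\prod_{i>j}\frac{\theta_i}{b_{\lambda_i}} .
\]
This function lies in $sH^\infty\subseteq\JJ$ and vanishes on $Z\setminus\{\lambda_j\}$. By \eqref{fekete}, \eqref{ratio} and the second bound in \eqref{sums}, $|q_j(\lambda_j)|_{\lambda_j}$ is bounded below by a positive constant depending only on $\delta$.

Next we claim that
\begin{equation}\label{jones}
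|q_j(z)|_z\le C\,c_j(z)\exp\Big(-\frac{|z|^2}{2}\sum_{i>j}c_i(z)\Big).
\end{equation}
If $z$ is at distance at least $\delta/2$ from $Z$, this follows from \eqref{fekete}, \eqref{ratio} and the first bound in \eqref{sums}. Otherwise there is exactly one point $\mu\in Z$ at smaller distance. In passing from $sB^2$ to $q_j$, at most two factors $b_\mu$ have been removed, so the same estimate works with \eqref{fekete2} in place of \eqref{fekete}.

If $|z|\le1/2$, then $\sum_jc_j(z)\le C$ by \eqref{sums}. If $|z|\ge1/2$, then
\[
\sum_jc_j\exp\Big(-\frac18\sum_{i>j}c_i\Big)\le e^{1/2}\sum_jc_j\exp\Big(-\frac18\sum_{i\ge j}c_i\Big)\le e^{1/2}\int_0^\infty e^{-t/8}\,dt .
\]
In both cases \eqref{jones} shows that $\sum_j|q_j(z)|_z\le C$. After normalization, the $q_j$ satisfy \eqref{lagrange}.

\smallskip
{\sf Step 3: Localization.} Property \eqref{lagrange} passes to subsets of $Z$. Fix an integer $p\ge2$ with $1-1/p>\tau^2$, and discard the points with $1-|\lambda|^2>1/p$. By separation there are at most $C(p)$ of them. Divide the remaining points among $p$ equal sectors.

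Suppose that the points in some sector have $\sum(1-|\lambda|^2)>1$. Select among them a subset $Z'$ with $1/2\le U_{Z'}(0)\le1$. Let $w$ be the point on the bisector with $|w|=1-1/p$. Then $\sigma(w,\lambda)\ge cp(1-|\lambda|^2)$ on $Z'$, with $c>0$ absolute, so $N(Z')\ge cp/2$.

If there is no such sector, then the points in one of the sectors form a set $Z'$ with $U_{Z'}(0)\le1$ and $N(Z')\ge(N(Z)-C(p))/p$. In either case $N(Z')\ge N$, provided that we choose first $p$ and then $A$ large enough.
\end{proof}

\subsection{\large\sf Reproducing a value with small coefficients}
The next lemma concerns only the scalar Hardy space.

\begin{lem}\label{small}
Let $Z_m$ be finite $\delta$-separated sets, $0<\delta<1/2$, with $N(Z_m)\to\infty$. Let $w_m$ be a point where $U_{Z_m}$ attains its maximum. For each $\alpha\in\D$, there are $a^{(m)}\in\ell^2(Z_m)$ such that
\[
\|a^{(m)}\|\to0,\qquad \sup_{\|k\|_{H^2}\le1}\Big|\hat k(b_{w_m}(\alpha))-\sum_{\lambda\in Z_m}a^{(m)}_\lambda\hat k(\lambda)\Big|\to0 .
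\]
\end{lem}

\begin{proof}
The map $k\mapsto(1-|w|^2)^{1/2}(1-\bar wz)^{-1}\,k\circ b_w$ is unitary on $H^2$, and it replaces $\hat k$ by $\hat k\circ b_w$, up to a unimodular factor independent of $k$. So, after a M\"obius transformation, we may assume that $N_m:=N(Z_m)=U_{Z_m}(0)$, and the functional to be approximated is $k\mapsto\hat k(\alpha)$. Define $Q_m:H^2\to\ell^2(Z_m)$ by $Q_mk=\hat k|_{Z_m}$.

We claim that $k_m\to0$ weakly whenever $\|k_m\|\le1$ and $\|Q_mk_m\|\le1$. Fix $w\in\D$ and $0<t<\delta/2$, and let $Z'=\{\lambda\in Z_m:|k_m(\lambda)|\le t\}$. Then $U_{Z'}(0)\ge N_m-t^{-2}$. Hence $U_{Z'}(w)\ge c_wN_m$ for large $m$, where $c_w>0$ depends only on $w$.

Write $k_m=\psi F$, where $F$ is outer and $|F|=\max(1,|k_m|)$ on the circle. Then $\|F\|^2\le2$, $|\psi|\le1$, and $|\psi|\le t$ on $Z'$. By the Schwarz--Pick lemma, $|\psi|\le2t$ on the closed discs of $\rho$-radius $t$ about the points of $Z'$. The function
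\[
P(z)=\sum_{\lambda\in Z'}\log\frac1{\max(\rho(z,\lambda),t)}
\]
is harmonic outside these discs and vanishes on the circle. It satisfies $P\ge U_{Z'}/2$ and, by separation, $P\le\log(1/t)+C_\delta N_m$. The maximum principle gives $\log|\psi|\le\log(2t)\,P/\max P$ on $\D$. Therefore
\[
\limsup_m|\hat k_m(w)|\le\sqrt2\,(2t)^{c_w/(2C_\delta)} .
\]
Letting $t\to0$ proves the claim.

Let $q$ be the unit vector with $\hat k(\alpha)=\langle k,q\rangle$, and put $k_m=(I+Q_m^*Q_m)^{-1}q$. Then
\[
\|k_m\|^2+\|Q_mk_m\|^2=\langle q,k_m\rangle\le1 .
\]
By the claim, $\langle q,k_m\rangle\to0$, so $\|k_m\|$ and $\|Q_mk_m\|$ tend to $0$. Since $\langle k,q\rangle-\langle Q_mk,Q_mk_m\rangle=\langle k,k_m\rangle$, we may take $a^{(m)}$ to be the complex conjugate of $Q_mk_m$.
\end{proof}

\section{Failure of rigidity}

\subsection{\large\sf The building block}
For $0<r<1$, let $\Ann_r$ be the Hardy space of the annulus $r<|z|<1$, with norm
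\[
\|h\|_r^2=\int\big(|h(\zeta)|^2+|h(r\zeta)|^2\big)\,d\mu_0(\zeta).
\]
Matrix functions in $H^\infty$ act on $\Ann_r^d$ with norm at most their supremum norm. Unlike on $H^2$, multiplication by $z-w$ is invertible on $\Ann_r$ when $|w|<r$. This is what will keep the rank of our operators equal to $n$.

Write $h=h_++h_-$ for the splitting of the Laurent series into non-negative and negative powers, and put $r'=(1+r)/2$. We use $C_r$ for constants depending only on $r$ and $\HH$. Then $\|h_+\|_{H^2}\le\|h\|_r$, and $|h_-(z)|\le C_r\|h\|_r$ for $|z|\ge r'$. For $k\in H^2$, we have $\|k\|_r\le\sqrt2\|k\|_{H^2}$. Maps defined on functions are applied to columns of functions entrywise.

\begin{lem}\label{block}
Let $0<r<1$, $\eta>0$ and $\alpha_1,\dots,\alpha_p\in\D$. Let $\|\cdot\|'$ be a Hilbert space norm on $\HH$ such that $(1-|z|^2)^{1/2}|f(z)|_z\le2\|f\|'$ for all $f$ and $z$. There exist a point $w\in\D$ with $|w|>1-\eta$, a bounded operator $X:\Ann_r\to\HH$, and functionals $y_1,\dots,y_p$, each a finite linear combination of point evaluations, such that the points $\beta_j=b_w(\alpha_j)$ satisfy $|\beta_j|>r'$ and
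\begin{enumerate}
\item[(i)] $(1-|z|^2)^{1/2}|Xh(z)|_z\le\eta\|h\|_r$ for $h\in\Ann_r$ and $z\in\D$;
\item[(ii)] $\|\Psi Xh-X(\Psi h)\|_{\HH^d}\le\eta\|\Psi\|_\infty\|h\|_r$ for $d\ge1$, $\Psi\in H^\infty(M_d)$ and $h\in\Ann_r^d$;
\item[(iii)] $|y_j(f)|\le\eta\|f\|'$ for $f\in\HH$;
\item[(iv)] $|y_j(Xh)-\hat h(\beta_j)|\le\eta\|h\|_r$ for $h\in\Ann_r$.
\end{enumerate}
\end{lem}

\begin{proof}
{\sf Step 1: The operator.} By Lemma \ref{fact}(ii) and compactness, there is a rectangular matrix function $G$, with columns in $\JJ$, such that $G(\zeta)$ is onto for $|\zeta|=r$. Let $G(\zeta)^+$ be a continuous right inverse. Consider any $g\in\JJ$ with $\sup_z|g(z)|_z\le C_3t$, where $t>0$. For $|\zeta|=r$, put $\gamma_\zeta=G(\cdot)G(\zeta)^+g(\zeta)$. Then $\gamma_\zeta(\zeta)=g(\zeta)$ and $\|\gamma_\zeta\|_\JJ\le C_rt$. Define
\[
Xh=gh_++\frac1{2\pi i}\int_{|\zeta|=r}h(\zeta)\,\frac{g-\gamma_\zeta}{z-\zeta}\,d\zeta .
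\]
The quotient under the integral is a bounded, weakly continuous function of $\zeta$ with values in $\HH$. Hence $X:\Ann_r\to\HH$ is bounded. We have no useful estimate for its norm, and none is needed. By Cauchy's formula,
\begin{equation}\label{outer}
Xh(z)=g(z)h(z)-\frac1{2\pi i}\int_{|\zeta|=r}h(\zeta)\,\frac{\gamma_\zeta(z)}{z-\zeta}\,d\zeta,\qquad r<|z|<1 .
\end{equation}
For $|z|\ge r'$, the last term has fibre norm at most $C_rt\|h\|_r$, by \eqref{sup}. So (i) holds for such $z$ with $C_rt$ in place of $\eta$. It extends to $|z|\le r'$ by the maximum principle, since the fibre norms there are comparable to the Euclidean norm, with constants $C_r$.

Formula \eqref{outer} and analytic continuation also give
\[
\Psi Xh-X(\Psi h)=-\frac1{2\pi i}\int_{|\zeta|=r}\gamma_\zeta\cdot\frac{\Psi(z)-\Psi(\zeta)}{z-\zeta}\,h(\zeta)\,d\zeta .
\]
The column multiplying $\gamma_\zeta$ has norm at most $2\|\Psi\|_\infty|h(\zeta)|/(1-r)$ in $H^2(\C^d)$. So (ii) also holds with $C_rt$ in place of $\eta$. We now fix $t$ so small that (i) and (ii) hold for every such $g$.

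\smallskip
{\sf Step 2: The functionals.} Let $Z\subset\{|z|>r'\}$ and $p_\lambda$ be given by Proposition \ref{interp}, and let $w$ be a point where $U_Z$ is maximal. Since $U_Z(0)\le1$, we have $N(Z)\le(1+|w|)/(1-|w|)$. So $w$ and the points $\beta_j$ approach the circle as $N(Z)\to\infty$. Let $\eta'>0$. If $N(Z)$ is large enough, then $|w|>1-\eta$, $|\beta_j|>r'$ and $(1-|\beta_j|^2)^{1/2}\le\eta'$, and Lemma \ref{small} gives $a_j\in\ell^2(Z)$ with
\begin{equation}\label{aj}
\|a_j\|\le\eta',\qquad \Big|\hat k(\beta_j)-\sum_\lambda a_{j\lambda}\hat k(\lambda)\Big|\le\eta'\|k\|_{H^2}\quad(k\in H^2).
\end{equation}

Put $\ell_\lambda(f)=(1-|\lambda|^2)^{1/2}\langle f(\lambda),p_\lambda(\lambda)\rangle_\lambda$, where the inner product is that of the fibre. For signs $e_\lambda=\pm1$, define
\[
g=t\sum_{\lambda\in Z}e_\lambda p_\lambda,\qquad y_j=t^{-1}\sum_{\lambda\in Z}e_\lambda a_{j\lambda}\ell_\lambda .
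\]
By \eqref{lagrange}, Step 1 applies to $g$ for every choice of signs. Each $\ell_\lambda$ has norm at most $2$ with respect to $\|\cdot\|'$. The dual of a Hilbert space is a Hilbert space, so the average of $\sum_j\|y_j\|'^2$ over all signs is at most $4pt^{-2}\eta'^2$. Fix signs for which the sum does not exceed its average. Then (iii) holds if $\eta'$ is small.

Finally, $g(\lambda)=te_\lambda p_\lambda(\lambda)$, so \eqref{outer} gives
\[
\big|t^{-1}e_\lambda\ell_\lambda(Xh)-\hat h_+(\lambda)\big|\le C_r(1-|\lambda|^2)^{1/2}\|h\|_r .
\]
Multiply by $a_{j\lambda}$ and sum, using $U_Z(0)\le1$ and \eqref{aj}. We obtain
\[
|y_j(Xh)-\hat h_+(\beta_j)|\le C_r\eta'\|h\|_r .
\]
Since also $|\hat h_-(\beta_j)|\le C_r\eta'\|h\|_r$, (iv) holds if $\eta'$ is small.
\end{proof}

\subsection{\large\sf The enlarged spaces}
Pisier \cite{pi} (see also \cite{g1}) constructed matrices $R_m$, $m\ge1$, with the following properties. They are polynomially bounded with a common constant. There are matrix polynomials $\Psi_m$, with $\|\Psi_m\|_\infty\le1$, such that $\|\Psi_m(R_m)\|>m$.

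We may assume that $R_m$ has distinct eigenvalues $\alpha_{m,j}$, all in $\D$. To see this, first multiply $R_m$ by a number slightly less than $1$. For a matrix with spectrum in $\D$, Cauchy's formula on the unit circle shows that a small perturbation increases the polynomial bound by at most $1$.

Let $x_{m,j}$ be corresponding eigenvectors. For $w\in\D$, put
\[
L_{m,w}h=\sum_j\hat h(b_w(\alpha_{m,j}))\,x_{m,j},\qquad\text{so that}\qquad L_{m,w}(\psi h)=\psi(b_w(R_m))L_{m,w}h .
\]
By M\"obius invariance, values of $\hat k$ can be prescribed at the points $b_w(\alpha_{m,j})$ with a bound on $\|k\|_{H^2}$ that does not depend on $w$. We can therefore scale the $x_{m,j}$ so that, for every $w$,
\begin{equation}\label{onto}
\text{each vector $v$ equals $L_{m,w}k$ for some $k\in H^2$ with $\sqrt2\,\|k\|_{H^2}\le|v|$.}
\end{equation}

Fix $0<\eta<1$, and let $r_m=m/(m+1)$. We apply Lemma \ref{block} successively to $r_m$, $\eta_m$ and the points $\alpha_{m,j}$, and obtain $w_m$, $X_m$, $y_{m,j}$ and $\beta_{m,j}$. At the $m$-th step, $\|\cdot\|'$ is the quotient norm induced on $\HH$ by the map
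\[
\HH\oplus\bigoplus_{i<m}\Ann_{r_i}\to\HH,\qquad (f,(h_i))\mapsto f+\sum_{i<m}X_ih_i .
\]
The number $\eta_m$ is chosen so small that
\begin{enumerate}
\item $\eta_m\le2^{-m}\eta$ and $3\eta_m\sum_j|x_{m,j}|\le1$;
\item $\|b_{w_m}(R_m)-w_mI\|\le1/m$;
\item $\|y_{l,j}\circ X_m\|\le2^{-m}\eta_l$ for all $l<m$ and all $j$.
\end{enumerate}
Condition (2) can be met because $b_w(R)-wI=-(1-|w|^2)R(I-\bar wR)^{-1}$. Condition (3) can be met by Lemma \ref{block}(i), because $y_{l,j}$ involves only finitely many points. Condition (1) and Lemma \ref{block}(i) ensure that the norm $\|\cdot\|'$ is admissible at each step. We write $L_m=L_{m,w_m}$; this is a bounded operator on $\Ann_{r_m}$.

For $u=(f,(h_m))$ in $\mathcal E=\HH\oplus\bigoplus_m\Ann_{r_m}$, define
\[
\Gamma u=f+\sum_mX_mh_m .
\]
By Lemma \ref{block}(i), the series converges locally uniformly, and
\begin{equation}\label{G1}
(1-|z|^2)^{1/2}|\Gamma u(z)|_z\le(1+\eta)\|u\| .
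\end{equation}
By Lemma \ref{block}(ii), for $\Psi\in H^\infty(M_d)$ and $u\in\mathcal E^d$,
\begin{equation}\label{G2}
\Psi\,\Gamma u=\Gamma\big(\Psi f+f',(\Psi h_m)\big),\qquad\text{where }f'\in\HH^d,\ \ \|f'\|\le\eta\|\Psi\|_\infty\|(h_m)\| .
\end{equation}
Now split $\Gamma u$ into the terms before, at and after the index $m$. Parts (iii) and (iv) of Lemma \ref{block}, together with (3), give
\begin{equation}\label{G3}
\big|y_{m,j}(\Gamma u)-\hat h_m(\beta_{m,j})\big|\le3\eta_m\|u\| .
\end{equation}

We define two kinds of spaces, each with the quotient norm. For $\Sigma\subseteq\mathbb N$, let $\HH_\Sigma$ be the image under $\Gamma$ of the subspace on which $h_m=0$ for all $m\notin\Sigma$. In particular, $\HH_\emptyset=\HH$. Let $\HH_*$ be the image under $\Gamma$ of the Hilbert space of all $u\in\mathcal E$ with
\[
\|u\|_*^2=\|u\|^2+\sum_m|L_mh_m|^2<\infty .
\]

\begin{prop}\label{model}
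Each of the spaces $\HH_\Sigma$ and $\HH_*$ is a model space containing $\HH$ contractively. Its fibre norms lie between $(1+\eta)^{-1}|\cdot|_z$ and $|\cdot|_z$, and its multiplication operator is polynomially bounded.
\end{prop}

\begin{proof}
The inclusion is clear, and together with \eqref{G1} it gives the estimate for the fibre norms. Polynomial boundedness follows from \eqref{G2}. For $\HH_*$ we also use that the matrices $b_{w_m}(R_m)$ have a common polynomial bound.

It remains to check division. Let $F=\Gamma(f,(h_m))$ belong to one of the spaces, and suppose $F(w)=0$. There is $m_0$ such that, for $m\ge m_0$, the norms of $(z-w)^{-1}$ on $\Ann_{r_m}$ and of $(b_{w_m}(R_m)-w)^{-1}$ are at most $2/(1-|w|)$. For the second norm this follows from (2). Put $h'_m=h_m/(z-w)$ for $m\ge m_0$, and $h_m'=0$ otherwise. Then $F'=\Gamma(0,(h'_m))$ lies in the same space as $F$.

Each $X_m$ takes its values in $\HH$, so \eqref{G2} shows that $F-(z-w)F'\in\HH$. This function vanishes at $w$, so it equals $(z-w)f''$ for some $f''\in\HH$. Hence $F/(z-w)=F'+f''$, as required.
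\end{proof}

By Lemma \ref{curv}, the corresponding operators in $B_n(\D)$ are all $\varepsilon$-close to $T$ when $\eta$ is small enough.

\subsection{\large\sf The question of Halmos}

\begin{proof}[Proof of Theorem \ref{B}(a)]
We show that the multiplication operator on $\HH_*$ is not similar to a contraction. Fix $m$, and put $YF=\sum_jy_{m,j}(F)x_{m,j}$. By \eqref{G3} and (1),
\begin{equation}\label{Y}
|Y\Gamma u-L_mh_m|\le\|u\| .
\end{equation}
In particular, $Y$ has norm at most $2$ on $\HH_*$.

Choose a unit vector $v$ with $|\Psi_m(R_m)v|\ge m$. By \eqref{onto}, there is a column $k$ of $H^2$ functions with $L_mk=v$ and $\|k\|_{r_m}\le1$. The column $F=X_mk$ then has norm at most $\sqrt2$ over $\HH_*$. Let $\Psi=\Psi_m\circ b_{w_m}$. Since $b_{w_m}$ is an involution, $L_m(\Psi k)=\Psi_m(R_m)v$.

By \eqref{G2}, $\Psi F=\Gamma u$ for some $u$ with $\|u\|\le2$ and $h_m=\Psi k$. So \eqref{Y} gives $|Y(\Psi F)|\ge m-2$. Thus multiplication by $\Psi$ has norm at least $(m-2)/(2\sqrt2)$ over $\HH_*$, although $\|\Psi\|_\infty\le1$. As $m$ is arbitrary, von Neumann's inequality for matrix functions shows that the multiplication operator is not similar to a contraction. Neither is its adjoint.
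\end{proof}

\subsection{\large\sf A continuum of similarity classes}

\begin{lem}\label{nested}
Let $\HH_1\subseteq\HH_2$ be model spaces with polynomially bounded multiplication operators and uniformly equivalent fibre norms. If the multiplication operators are similar, then $\HH_1=\HH_2$.
\end{lem}

\begin{proof}
The similarity is multiplication by a holomorphic matrix function $\Phi$ with $\Phi\HH_2=\HH_1$. Both $\Phi(z)$ and $\Phi(z)^{-1}$ are uniformly bounded as operators on the fibres of $\HH_1$. So the eigenvalues of $\Phi(z)$ are bounded and bounded away from $0$. By the Cayley--Hamilton theorem, $\Phi^{-1}$ is a polynomial in $\Phi$ with scalar coefficients in $H^\infty$. Now $\Phi\HH_1\subseteq\Phi\HH_2=\HH_1$, and $H^\infty\HH_1\subseteq\HH_1$. Therefore $\HH_2=\Phi^{-1}\HH_1\subseteq\HH_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Suppose that $\Sigma\subseteq\Sigma'$ and that $\Sigma'\setminus\Sigma$ is infinite. Let $m\in\Sigma'\setminus\Sigma$. By \eqref{G3}, the functional $y_{m,1}$ has norm at most $3\eta_m$ on $\HH_\Sigma$. On $\HH_{\Sigma'}$ it has norm at least $2^{-1/2}-3\eta_m$, as we see by taking for $h_m$ the normalized Szeg\H o kernel at $\beta_{m,1}$. Since $\eta_m\to0$, the closed graph theorem shows that $\HH_\Sigma\ne\HH_{\Sigma'}$. By Lemma \ref{nested}, the two multiplication operators are not similar.

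Enumerate the rational numbers as $(q_m)$, and put $\Sigma_t=\{m:q_m<t\}$. The sets $\emptyset$ and $\Sigma_t$, $t\in\mathbb R$, form a chain with infinite differences. So the adjoints $T^{(t)}$ of the multiplication operators on the spaces $\HH_{\Sigma_t}$ have the required properties.

Finally, suppose $T$ is a contraction. By \eqref{G2} and von Neumann's inequality, every $\Psi\in H^\infty(M_d)$ acts on $\HH_\Sigma^d$ with norm at most $(1+\eta)\|\Psi\|_\infty$. By Paulsen's theorem \cite{pa}, the multiplication operator becomes a contraction in a Hilbert space norm that differs from the given one by at most the factor $1+\eta$. This renorming preserves the similarity class. The new fibre norms are within the factor $(1+\eta)^2$ of $|\cdot|_z$, so Lemma \ref{curv} still applies when $\eta$ is small.
\end{proof}

For the Bergman shifts, the operator in (a) even satisfies the condition conjectured by Cowen and Douglas.

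\begin{cor}
Let $\nu>1$, and let $T$ be the adjoint of multiplication by $z$ on the space with kernel $(1-z\bar w)^{-\nu}$. There is a polynomially bounded $\tilde T\in B_1(\D)$, not similar to any contraction, whose model has a kernel $\tilde K$ satisfying
\[
\lim_{|w|\to1}(1-|w|^2)^\nu\tilde K(w,w)=1,\qquad \lim_{|w|\to1}\frac{\KK_{\tilde T}(w)}{\KK_T(w)}=1 .
\]
\end{cor}

\begin{proof}
Here $|\xi|_z=(1-|z|^2)^{(\nu-1)/2}|\xi|$ and $H^\infty\subseteq\JJ$. We may take $s$ to be a constant in Lemma \ref{peak}, and $G=1$ in Lemma \ref{block}. The functions $g$ and $\gamma_\zeta$ are then bounded. By \eqref{outer}, for each $m$,
\[
\sup_{\|h\|_{r_m}\le1}(1-|z|^2)^{1/2}|X_mh(z)|_z\to0\qquad\text{as }|z|\to1 .
\]
This supremum is at most $\eta_m$ for all $z$, and $\sum\eta_m<\infty$. So the constant in \eqref{G1} tends to $1$ at the boundary, which gives the first limit for the kernel of $\HH_*$. The second follows from Lemma \ref{curv}, because $\KK_T(w)=-\nu(1-|w|^2)^{-2}$.
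\end{proof}

\section{An application to operators with a flag structure}

The class $\mathcal FB_n(\D)$ of \cite{jjkm} consists of the upper triangular $n\times n$ block operators with diagonal entries $T_0,\dots,T_{n-1}\in B_1(\D)$, and entries $S_{i,j}$ above the diagonal, such that $S_{i,i+1}\neq0$ and $T_iS_{i,i+1}=S_{i,i+1}T_{i+1}$. Let $t_{n-1}$ be a holomorphic frame of $E_{T_{n-1}}$, and put $t_{i-1}=S_{i-1,i}t_i$. The unitary invariants obtained in \cite{jjkm} are
\begin{equation}\label{flaginv}
\KK_{T_{n-1}},\qquad \frac{\|t_{i-1}\|}{\|t_i\|},\qquad \frac{\|S_{k,l}t_l\|}{\|t_0\|}.
\end{equation}
They are complete when $n=2$, and more generally among the bidiagonal operators. It is also proved there that a similarity between two operators in $\mathcal FB_n(\D)$ is upper triangular, and so is its inverse.

In this class the exceptional case of Theorem \ref{B} never occurs. Consequently, no uniform estimate on the invariants \eqref{flaginv}, short of equality, can force similarity.

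\begin{thm}
Let $n\ge2$, let $T\in\mathcal FB_n(\D)$ be polynomially bounded, and suppose $T_{n-1}$ has bounded curvature. For every $\varepsilon>0$, there are polynomially bounded operators $\tilde T\in\mathcal FB_n(\D)$ for which $\tilde T_{n-1}$ is $\varepsilon$-close to $T_{n-1}$, the ratio $\|t_{n-2}\|/\|t_{n-1}\|$ changes by at most the factor $1+\varepsilon$, and the remaining invariants in \eqref{flaginv} are unchanged. Among these operators there is one that is not similar to any contraction, and there is a continuum of mutually non-similar ones.
\end{thm}

\begin{proof}
The operator $T_{n-1}$ is polynomially bounded. By the intertwining relation, the last superdiagonal entry of $T^{k+1}$ is $(k+1)S_{n-2,n-1}T_{n-1}^k$. Since $T$ is power bounded, $T_{n-1}^{*k}f\to0$ for every $f$ in the range of $S_{n-2,n-1}^*$, and this range is non-zero. So $T_{n-1}^*$ is not similar to an isometry, and Section 4 applies to $T_{n-1}$.

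Realize $T_{n-1}$ on a model space $\HH$ with kernel $K$. Let $\tilde\HH$ be $\HH_*$ or one of the spaces $\HH_{\Sigma_t}$, with kernel $\tilde K$, and let $\iota:\HH\to\tilde\HH$ be the inclusion. Let $\tilde T_{n-1}$ be the adjoint of multiplication by $z$ on $\tilde\HH$. Then $T_{n-1}\iota^*=\iota^*\tilde T_{n-1}$, and $\iota^*$ has dense range. Define $\tilde T$ by replacing $T_{n-1}$ with $\tilde T_{n-1}$, and each $S_{i,n-1}$ with $S_{i,n-1}\iota^*$. It follows that $\tilde T\in\mathcal FB_n(\D)$.

With $D=I\oplus\dots\oplus I\oplus\iota^*$, we have $D\tilde T=TD$. For a polynomial $p$, the first $n-1$ rows of $p(\tilde T)$ are therefore those of $p(T)D$. The only non-zero entry of the last row is $p(\tilde T_{n-1})$. Hence $\tilde T$ is polynomially bounded.

Take $t_{n-1}(w)=K(\cdot,\bar w)$ and $\tilde t_{n-1}(w)=\tilde K(\cdot,\bar w)$. Then $\iota^*\tilde t_{n-1}=t_{n-1}$, and
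\[
\|t_{n-1}\|\le\|\tilde t_{n-1}\|\le(1+\eta)\|t_{n-1}\|
\]
by Proposition \ref{model}. For small $\eta$, this gives the assertions about the invariants.

If $\tilde T$ is similar to a contraction, then so is the restriction $\tilde T_{n-1}^*$ of its adjoint. This is excluded when $\tilde\HH=\HH_*$. If two of the operators $\tilde T$ are similar, then by the triangularity theorem of \cite{jjkm} so are their last diagonal entries. This is excluded for distinct spaces $\HH_{\Sigma_t}$.
\end{proof}

The theorem applies, in particular, to every homogeneous contraction in $\mathcal FB_2(\D)$. Thus the affirmative answer to the question of Halmos obtained in \cite{jjm} does not extend from the quasi-homogeneous operators to all operators with a flag structure, even when the invariants are arbitrarily close to those of a homogeneous operator.

\end{document}
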